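\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mst}{\mathcal{M}_{\mathrm{st}}}
\newcommand{\Mloc}{\mathcal{M}_{\mathrm{loc}}}
\newcommand{\bdr}{\mathbf{r}}
\newcommand{\bdk}{\mathbf{k}}
\newcommand{\bdm}{\mathbf{m}}
\newcommand{\fkR}{\mathfrak{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Elementary bounds for the strong spherical maximal operator]{An elementary proof of $L^p$ bounds for the strong spherical maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hickman and Zahl that the strong spherical maximal operator is bounded on $L^p(\R^n)$ for $n \geq 3$ and $p > 2$. The essential case is $n = 3$, where the range is sharp and earlier proofs supplement a critical $L^2$ bound with a multiparameter smoothing theorem. We replace that theorem by an application of Schur's test to the square of the average. The geometric input is that a line meets an ellipsoid in at most two points.
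\end{abstract}

\maketitle

\section{Introduction}

\subsection{The strong spherical maximal operator}
Write $\sigma$ for the rotation-invariant probability measure on $S^{n-1}$. Given $f \in C_c(\R^n)$ and $\bdr = (r_1, \dots, r_n) \in (0,\infty)^n$, consider the average
\[
 f \ast \sigma_{\bdr}(x) := \int_{S^{n-1}} f(x_1 - r_1\omega_1, \dots, x_n - r_n\omega_n) \ud\sigma(\omega)
\]
over the axis-parallel ellipsoid with centre $x$ and semi-axes $r_j$. The \emph{strong spherical maximal operator} is
\[
 \Mst f(x) := \sup_{\bdr \in (0,\infty)^n} |f \ast \sigma_{\bdr}(x)|.
\]
Requiring $r_1 = \dots = r_n$ gives back the spherical maximal operator of Stein \cite{Stein1976}.

\subsection{The main result}
Our purpose is to give a simple proof of the following.

\begin{theorem}[Hickman--Zahl \cite{HZ}]\label{thm: main}
If $n \geq 3$ and $p > 2$, then
\[
 \|\Mst f\|_{L^p(\R^n)} \leq C_{n,p} \|f\|_{L^p(\R^n)} \qquad \textrm{for all $f \in C_c(\R^n)$.}
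\]
\end{theorem}

Boundedness for $p > 2\frac{n+1}{n-1}$ had been shown earlier by J.~Lee, S.~Lee and S.~Oh \cite{LLO}. Hickman and Zahl also proved that $p > \frac{n+1}{n-1}$ is necessary, so their theorem is sharp for $n = 3$. For $n \geq 4$ the sharp range was recently obtained by Chen \cite{Chen} and, independently, by J.~B.~Lee, S.~Lee and J.~Oh \cite{LLO2026}. We do not consider $p \leq 2$ here.

The case $n = 3$ of Theorem~\ref{thm: main} implies all the others (see \S\ref{subsec: higher}). Its known proofs have two main ingredients.
\begin{enumerate}[i)]
 \item \emph{An $L^2$ bound at frequency $\lambda$ with essentially no loss.} In \cite{HZ} this comes from a study of tangencies between ellipsoids, using semi-algebraic geometry. The papers \cite{Chen, LLO2026} obtain it by $TT^*$ arguments.
 \item \emph{A gain of a power of $\lambda$ at some larger exponent.} In \cite{HZ} this is imported from the $L^p$-Sobolev estimates of \cite{LLO}. In \cite{LLO2026} it is supplied by a multiparameter local smoothing estimate in $L^6$. The argument of \cite{Chen} has no such ingredient and, as noted there, does not reach $n = 3$.
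\end{enumerate}
Our contribution is an elementary substitute for ii), together with short treatments of i) and of the passage to unrestricted radii. No local smoothing theorem, decoupling inequality, stationary phase expansion or algebraic geometry is used, and no result of the four papers above is assumed.

\subsection{A frequency localised estimate}
Until \S\ref{subsec: higher} we take $n = 3$. For $x \in \R^3$ and $\bdr \in [1,2]^3$, the corresponding ellipsoid is the zero set of
\[
 F_{x,\bdr}(y) := \sum_{j=1}^3 \frac{r_3^2}{r_j^2}(y_j - x_j)^2 - r_3^2 .
\]
Fix a smooth even function $\theta \colon \R \to [0,1]$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Let $\beta(t) := \theta(t) - \theta(2t)$ for $t > 0$ and $\beta(t) := 0$ otherwise. Thus $\beta$ is supported in $[1/2,2]$; it will matter that only positive $t$ occur. The functions
\[
 \phi_\lambda(s) := \int_{\R} e^{ist}\theta(t/\lambda) \ud t, \qquad \psi_\lambda(s) := \int_{\R} e^{ist}\beta(t/\lambda) \ud t
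\]
satisfy $\phi_\lambda - \phi_{\lambda/2} = 2\operatorname{Re}\psi_\lambda$ and, for every $N \in \N$,
\begin{equation}\label{eq: decay}
 |\psi_\lambda(s)| + \lambda^{-1}|\phi_\lambda'(s)| \lesssim_N \lambda(1 + \lambda|s|)^{-N}.
\end{equation}
As in \cite{Chen}, we decompose the averages in the frequency dual to the defining function. This leads to the operators
\[
 A_\lambda f(x,\bdr) := \int_{\R^3} \psi_\lambda(F_{x,\bdr}(y)) f(y) \ud y, \qquad M_\lambda f(x) := \sup_{\bdr \in [1,2]^3} |A_\lambda f(x,\bdr)|.
\]

\begin{theorem}[Frequency localised bound]\label{thm: localised}
For each $2 < p < \infty$ there is an $\varepsilon > 0$ such that
\[
 \|M_\lambda f\|_{L^p(\R^3)} \lesssim \lambda^{-\varepsilon}\|f\|_{L^p(\R^3)} \qquad \textrm{for all $\lambda \geq 2$ and $f \in L^p(\R^3)$.}
\]
\end{theorem}

\subsection{Methodology}
We outline the proof of Theorem~\ref{thm: localised} and indicate where its parts come from.\medskip

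\noindent\textit{Slicing.} The $L^2$ bound, Lemma~\ref{lem: L2}, is a weak form of \cite[Proposition 1.3]{Chen}, and we use Chen's method: confine the centre to a coordinate plane, then apply $TT^*$ and van der Corput's lemma. By accepting a logarithmic loss we can integrate over boxes, so that the oscillatory integral simply factorises. Slicing the set of centres is already central to \cite{HZ}, and this use of $TT^*$ is familiar from the Schr\"odinger maximal function \cite{KR}.\medskip

\noindent\textit{Squaring.} To gain for $p > 2$, it is enough to show that if $|f| \leq 1$, then $M_\lambda f$ rarely exceeds a small negative power of $\lambda$. The square $(A_\lambda f)^2$ is an integral over chords $(y,y')$ of the ellipsoid. Since $f$ is bounded, we may discard the few chords for which some $|y_j - y_j'|$ is small. We sort the rest by the signs of the $y_j - y_j'$ and estimate each class in $L^2$ of the six-dimensional space of ellipsoids. Squaring in order to exploit $L^2$ orthogonality is the classical device of \cite{Fefferman, CS}.\medskip

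\noindent\textit{Pairs of chords.} Two chords of an ellipsoid interact only if their endpoints carry positive weights with the same total mass, the same barycentre and the same variance in each coordinate. Within one sign class, equality of the variances makes the chords parallel. Parallel chords through a common point lie on one line, and therefore coincide. Hence the relevant kernel lives near the diagonal, and Schur's test gives a squared norm of roughly $\lambda^{-4}$. The supremum over the three radii costs only $\lambda^3$.

\subsection*{Notational conventions}
The relations $A \lesssim B$ and $A = O(B)$ mean $|A| \leq CB$, where $C$ may depend on $n$, $p$, the fixed cutoffs and any indicated subscripts. The exponent $\varepsilon > 0$ depends only on $p$ and may decrease from line to line. We set $\N := \{1,2,\dots\}$ and write $H_j$ for the Hardy--Littlewood maximal operator in the variable $x_j$, which is bounded on $L^q$ for $q > 1$.

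We use two textbook facts in the following forms. By \emph{Schur's test}, a Hermitian kernel $K$ defines an operator on $L^2$ of norm at most $\sup_a \int |K(a,b)| \ud b$. By \emph{van der Corput's lemma} \cite[Chapter VIII, \S1]{Stein1993}, if $P$ is a real polynomial of degree at most $2$ and $|P^{(k)}| \geq D$ on a bounded interval $I$, where $k \in \{1,2\}$, then $|\int_I e^{iP}| \lesssim D^{-1/k}$.

\subsection*{Structure of the article}
Theorem~\ref{thm: localised} is reduced in \S\ref{sec: slicing} to an estimate for averages over chords, which is proved in \S\ref{sec: chords}. Theorem~\ref{thm: main} is deduced in \S\ref{sec: reduction}.

\section{Slicing and squaring}\label{sec: slicing}

\subsection{Localised operators}
Fix $\lambda \geq 2$ and put
\[
 \rho := \lambda^{-1/21}, \qquad Q := [-1/8,1/8]^3, \qquad Y := \{y \in \R^3 : 1/4 \leq |y|_\infty \leq 3\}.
\]
For every interval $I$ and $1 \leq j \leq 3$ we have
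\begin{equation}\label{eq: slab}
 \int_{\{y \,:\, y_j \in I\}} |\psi_\lambda(F_{x,\bdr}(y))| \ud y \lesssim |I|.
\end{equation}
To see this, fix $y_j$, rescale the other two variables, and note that polar coordinates give $\int_{\R^2}|\psi_\lambda(|w|^2 + c)| \ud w \leq \pi\|\psi_\lambda\|_1 \lesssim 1$ for all $c \in \R$. In particular,
\begin{equation}\label{eq: trivial}
 M_\lambda f \lesssim \min\{\|f\|_\infty, \lambda\|f\|_1\} \qquad \textrm{if $\supp f \subseteq Y$.}
\end{equation}

Theorem~\ref{thm: localised} rests on the next two estimates.

\begin{lemma}\label{lem: L2}
If $\supp f \subseteq Y$, then $\|M_\lambda f\|_{L^2(Q)}^2 \lesssim (\log\lambda)\|f\|_2^2$.
\end{lemma}

\begin{proposition}\label{prop: square}
If $\supp f \subseteq Y$ and $|f| \leq 1$, then there is a function $G \geq 0$ with
\[
 (M_\lambda f)^2 \lesssim \rho + G \quad \textrm{on $Q$} \qquad \textrm{and} \qquad \|G\|_{L^2(Q)} \lesssim \rho\|f\|_2^2.
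\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: localised}]
Let $f$ and $G$ be as in Proposition~\ref{prop: square}. Where $G \leq \rho$ we have $(M_\lambda f)^2 \lesssim \rho$. Where $G > \rho$ we have $(M_\lambda f)^p \lesssim (M_\lambda f)^2 \lesssim G$, by \eqref{eq: trivial}. Hence
\[
 (M_\lambda f)^p \lesssim \rho^{(p-2)/2}(M_\lambda f)^2 + G \qquad \textrm{on $Q$.}
\]
Integrate and apply Lemma~\ref{lem: L2}. By homogeneity, every bounded $f$ supported in $Y$ satisfies
\begin{equation}\label{eq: restricted}
 \|M_\lambda f\|_{L^p(Q)}^p \lesssim \lambda^{-\varepsilon}\|f\|_\infty^{p-2}\|f\|_2^2.
\end{equation}

Now suppose $\supp f \subseteq Y$ and $\|f\|_p = 1$. By \eqref{eq: trivial}, the parts of $f$ where $|f| \leq \lambda^{-1}$ and where $|f| > \lambda^2$ each contribute $O(\lambda^{-1})$ to $M_\lambda f$, the second because its $L^1$ norm is at most $\lambda^{-2}$. The remainder splits into $O(\log\lambda)$ pieces according to the dyadic size of $|f|$, and for each piece the right side of \eqref{eq: restricted} is $O(\lambda^{-\varepsilon})$. Thus $\|M_\lambda f\|_{L^p(Q)} \lesssim \lambda^{-\varepsilon}$.

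Finally, if $x \in Q$ and $y \notin Y$, then $|F_{x,\bdr}(y)| \gtrsim 1 + |y|^2$, and so $|\psi_\lambda(F_{x,\bdr}(y))| \lesssim \lambda^{-1}(1+|y|)^{-4}$. Treating this part by H\"older's inequality, we obtain for arbitrary $f$ that
\[
 \|M_\lambda f\|_{L^p(Q)}^p \lesssim \lambda^{-\varepsilon}\int_{\R^3} |f(y)|^p(1+|y|)^{-4} \ud y.
\]
As $M_\lambda$ commutes with translations, we conclude by summing over a tiling of $\R^3$ by translates of $Q$.
\end{proof}

\subsection{The sliced $L^2$ bound}

\begin{proof}[Proof of Lemma~\ref{lem: L2}]
We may assume that $f$ is supported in one of the six boxes $\{y \in [-3,3]^3 : \pm y_j \geq 1/4\}$ whose union is $Y$. We shall use only that
\[
 F_{x,\bdr}(y) = \sum_{j=1}^3 a_j(y_j - x_j)^2 - c \qquad \textrm{with $1/4 \leq a_j \leq 4$ and $c \in \R$,}
\]
so by symmetry we may take the box to be $I_1 \times I_2 \times I_3 := [-3,3]^2 \times [1/4,3]$.

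Fix $|x_3| \leq 1/8$ and a measurable choice of radii $\bdr(x_1,x_2)$, and define
\[
 T \colon L^2(I_1 \times I_2 \times I_3) \to L^2([-1/8,1/8]^2), \qquad Tf(x_1,x_2) := A_\lambda f(x, \bdr(x_1,x_2)).
\]
It suffices to prove $\|TT^*\| \lesssim \log\lambda$, uniformly in these choices. Let $x, x' \in Q$ have the given third coordinate, and let $a_j$, $a_j'$ be the associated coefficients. The kernel of $TT^*$ at this pair has modulus at most
\[
 \int_{\lambda/2}^{2\lambda}\int_{\lambda/2}^{2\lambda} \prod_{j=1}^3 \Big|\int_{I_j} e^{iP_j(s)} \ud s\Big| \ud t \ud t', \qquad P_j(s) := ta_j(s - x_j)^2 - t'a_j'(s - x_j')^2.
\]
On $I_3$ we have $P_3'(s) = 2(ta_3 - t'a_3')(s - x_3)$ and $s - x_3 \geq 1/8$. By van der Corput's lemma the third factor is $O((1 + |ta_3 - t'a_3'|)^{-1})$, which has integral $O(\lambda\log\lambda)$ in $(t,t')$.

For $j = 1,2$, let $D := |P_j'(x_j)| \gtrsim \lambda|x_j - x_j'|$. Either the constant $|P_j''|$ is at least $D/8$, or $|P_j'| \geq D/2$ throughout $I_j$. Since $\min\{1, D^{-1}\} \leq D^{-1/2}$, the $j$th factor is $O(D^{-1/2})$ in both cases. The kernel is therefore
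\[
 O\big((\log\lambda)\,|x_1 - x_1'|^{-1/2}|x_2 - x_2'|^{-1/2}\big),
\]
and Schur's test finishes the proof.
\end{proof}

\subsection{Squaring and reduction to averages over chords}
We parametrise ellipsoids by the coefficients of their defining functions. For $v \in \R^6$ let
\[
 F_v(y) := y_3^2 + v \cdot \Gamma(y), \qquad \Gamma(y) := (1, y_1, y_2, y_3, y_1^2, y_2^2),
\]
and define $v(x,\bdr)$ by $F_{v(x,\bdr)} = F_{x,\bdr}$. On the compact set $V := v(Q \times [1,2]^3)$ we have $v_5, v_6 \geq 1/4$. Fix a smooth function $\zeta \colon \R^6 \to [0,1]$ which equals $1$ near $V$ and has compact support in $\{v_5, v_6 > 1/8\}$. For $g \in L^2(Y \times Y)$ define
\[
 Rg(v) := \iint_{Y \times Y} \psi_\lambda(F_v(y))\,\psi_\lambda(F_v(y'))\, g(y,y') \ud y \ud y'.
\]
The eight sign classes of chords are
\[
 \Omega_\kappa := \{(y,y') \in Y \times Y : \kappa_j(y_j - y_j') \geq \rho \textrm{ for } j = 1,2,3\}, \qquad \kappa \in \{-1,1\}^3.
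\]

\begin{lemma}\label{lem: chord average}
If $g$ is supported in a single set $\Omega_\kappa$, then
\[
 \int_{\R^6} |Rg(v)|^2\zeta(v) \ud v \lesssim \lambda^{-4}\rho^{-19}\|g\|_2^2.
\]
\end{lemma}

We postpone the proof to \S\ref{sec: chords} and first deduce the proposition.

\begin{proof}[Proof of Proposition~\ref{prop: square}]
We have $A_\lambda f(x,\bdr)^2 = R(f \otimes f)(v(x,\bdr))$. By \eqref{eq: slab}, applied first in $y'$ and then in $y$, the pairs with $|y_j - y_j'| < \rho$ for some $j$ contribute $O(\rho)$. Thus $(M_\lambda f)^2 \lesssim \rho + G$ with
\[
 G(x) := \sum_{\kappa} \sup_{\bdr \in [1,2]^3} |Rg_\kappa(v(x,\bdr))|,
\]
where $g_\kappa$ is the restriction of $f \otimes f$ to $\Omega_\kappa$. Note that $\|g_\kappa\|_2 \leq \|f\|_2^2$.

Fix $\kappa$ and write $u := Rg_\kappa$, so that $\|u\|_\infty \lesssim \lambda^2\|g_\kappa\|_2$. This function is a superposition of exponentials $e^{iv \cdot (t\Gamma(y) + t'\Gamma(y'))}$ with frequencies of size $O(\lambda)$. Hence $u = u \ast w_\lambda$, where $w_\lambda := \lambda^6 w(\lambda\,\cdot\,)$ for a fixed Schwartz function $w$. By Cauchy--Schwarz and the rapid decay of $w$,
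\[
 |u|^2 \lesssim |u|^2 \ast |w_\lambda| \lesssim (|u|^2\zeta) \ast |w_\lambda| + \lambda^{-1}\|g_\kappa\|_2^2 \qquad \textrm{on $V$.}
\]
The centre $X(v) := -\frac12(v_2/v_5, v_3/v_6, v_4)$ of $F_v$ is Lipschitz on $\supp\zeta$ and satisfies $X(v(x,\bdr)) = x$. So $|v(x,\bdr) - v| \gtrsim |x - X(v)|$ for $x \in Q$ and $v \in \supp\zeta$, and therefore
\[
 \sup_{\bdr \in [1,2]^3}|u(v(x,\bdr))|^2 \lesssim \int_{\R^6} \frac{\lambda^6\,|u(v)|^2\zeta(v)}{(1 + \lambda|x - X(v)|)^4} \ud v + \lambda^{-1}\|g_\kappa\|_2^2.
\]
By Lemma~\ref{lem: chord average}, the integral of the right side over $x \in Q$ is at most a constant times
\[
 \lambda^3 \int_{\R^6}|u|^2\zeta + \lambda^{-1}\|g_\kappa\|_2^2 \lesssim \lambda^{-1}\rho^{-19}\|g_\kappa\|_2^2 \leq \rho^2\|f\|_2^4. \qedhere
\]
\end{proof}

\section{Kernel bounds for pairs of chords}\label{sec: chords}

\subsection{Controlling the interacting pairs}
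The following lemma says that two interacting chords in the same sign class almost coincide.

\begin{lemma}\label{lem: two chords}
Let $0 < \eta \leq 1$ and $(y,y'), (z,z') \in \Omega_\kappa$. Suppose that
\begin{enumerate}[i)]
 \item for some $v \in \supp\zeta$ we have $|F_v| \leq \eta$ at each of $y, y', z, z'$;
 \item for some $s, s', t, t' \in [1/2,2]$ we have $|s\Gamma(y) + s'\Gamma(y') - t\Gamma(z) - t'\Gamma(z')| \leq \eta$.
\end{enumerate}
Then $z$ and $z'$ both lie within distance $O(\eta\rho^{-2})$ of the set $\{y,y'\}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem: chord average}]
The integral to be estimated is the quadratic form in $g$ with Hermitian kernel
\[
 K(y,y';z,z') := \int_{\R^6} \psi_\lambda(F_v(y))\,\psi_\lambda(F_v(y'))\,\overline{\psi_\lambda(F_v(z))\,\psi_\lambda(F_v(z'))}\,\zeta(v) \ud v
\]
on $\Omega_\kappa \times \Omega_\kappa$. For fixed $v_3, \dots, v_6$, the affine map $(v_1,v_2) \mapsto (F_v(y), F_v(y'))$ has Jacobian $|y_1 - y_1'| \geq \rho$. Bounding the two conjugated factors by $O(\lambda)$ and using $\|\psi_\lambda\|_1 \lesssim 1$ for the other two, we find that
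\[
 |K| \lesssim \lambda^2\rho^{-1}.
\]

Take $\eta := (\lambda\rho)^{-1}$ in Lemma~\ref{lem: two chords}. If condition i) fails, then $|K| \lesssim_N \lambda^4\rho^N$ by \eqref{eq: decay}. The same bound holds if ii) fails, because $\widehat{\zeta}$ decays rapidly and the definition of $\psi_\lambda$ gives
\[
 |K| \leq \lambda^4 \int_{[1/2,2]^4} \Big|\int_{\R^6} e^{i\lambda v \cdot (s\Gamma(y) + s'\Gamma(y') - t\Gamma(z) - t'\Gamma(z'))}\zeta(v) \ud v\Big| \ud s \ud s' \ud t \ud t'.
\]
Since $\rho = \lambda^{-1/21}$, a large $N$ gives $|K| \lesssim \lambda^{-4}$ in either case. For fixed $(y,y')$, Lemma~\ref{lem: two chords} confines the pairs $(z,z')$ satisfying both conditions to a set of measure $O((\lambda^{-1}\rho^{-3})^6)$. Consequently
\[
 \iint_{\Omega_\kappa} |K(y,y';z,z')| \ud z \ud z' \lesssim \lambda^2\rho^{-1}(\lambda^{-1}\rho^{-3})^6 + \lambda^{-4} \lesssim \lambda^{-4}\rho^{-19},
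\]
and the result follows from Schur's test.
\end{proof}

\subsection{Proof of Lemma~\ref{lem: two chords}}
Condition ii) gives
\begin{equation}\label{eq: moments}
 sP(y) + s'P(y') = tP(z) + t'P(z') + O(\eta)
\end{equation}
whenever $P$ is a component of $\Gamma$. By i), this also holds for $P = F_v$, and hence for $P(w) = w_3^2 = F_v(w) - v \cdot \Gamma(w)$. So \eqref{eq: moments} holds for all of $1$, $w_j$ and $w_j^2$, $1 \leq j \leq 3$. Taking $P = 1$ and $P = w_j$ shows that the barycentres
\[
 b := \frac{sy + s'y'}{s + s'}, \qquad \tilde b := \frac{tz + t'z'}{t + t'}
\]
satisfy $\tilde b = b + O(\eta)$.

Next let $h := y - y'$ and $\tilde h := z - z'$. Applying \eqref{eq: moments} to each bracket in the identity
\[
 ss'h_j^2 = (s + s')\big(sy_j^2 + s'(y_j')^2\big) - (sy_j + s'y_j')^2
\]
gives $ss'h_j^2 = tt'\tilde h_j^2 + O(\eta)$. With $c := (ss'/(tt'))^{1/2} \in [1/4,4]$, this reads
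\[
 (\tilde h_j - ch_j)(\tilde h_j + ch_j) = O(\eta).
\]
Both chords belong to $\Omega_\kappa$, so $h_j$ and $\tilde h_j$ have the same sign and $|\tilde h_j + ch_j| \geq \rho$. It follows that $\tilde h = ch + O(\eta/\rho)$.

Each of $z$, $z'$ differs from $\tilde b$ by a bounded multiple of $\tilde h$, and $b$ lies on the segment from $y'$ to $y$. Each of $z$, $z'$ therefore has the form
\[
 y' + \alpha h + O(\eta/\rho) \qquad \textrm{for some real $\alpha = O(1)$,}
\]
and then $F_v(y' + \alpha h) = O(\eta/\rho)$ by i). On the other hand, since $F_v$ is quadratic,
\[
 F_v(y' + \alpha h) = (1 - \alpha)F_v(y') + \alpha F_v(y) + \alpha(\alpha - 1)(v_5h_1^2 + v_6h_2^2 + h_3^2).
\]
The first two terms are $O(\eta)$ and the last bracket is at least $|h|^2/8$. Hence $|\alpha||\alpha - 1||h|^2 \lesssim \eta/\rho$. As $\max\{|\alpha|, |\alpha - 1|\} \geq 1/2$ and $|h| \geq \rho$, we conclude that
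\[
 \operatorname{dist}(y' + \alpha h, \{y,y'\}) = \min\{|\alpha|, |\alpha - 1|\}\,|h| \lesssim \eta\rho^{-2}.
\]
This proves Lemma~\ref{lem: two chords}, and with it Theorem~\ref{thm: localised}. \qed

\section{Reduction to the frequency localised estimate}\label{sec: reduction}

Theorem~\ref{thm: main} is trivial for $p = \infty$, so fix $2 < p < \infty$. In dimension three it suffices to treat real-valued Schwartz functions $f$, by mollification and Fatou's lemma. Let $S_k^j$ be the Fourier multiplier operator with symbol $\theta(2^{-k}\xi_j)$, and set
\[
 \Delta_{\bdk} := \prod_{j=1}^3 (S^j_{k_j} - S^j_{k_j - 1}) \qquad \textrm{for $\bdk \in \Z^3$.}
\]

\subsection{The local maximal operator}
Let $\Mloc f := \sup_{\bdr \in [1,2]^3}|f \ast \sigma_{\bdr}|$. One integration by parts converts decay in $\lambda$ into decay in the frequency of $f$; compare \cite[\S2]{LLO2026}.

\begin{proposition}\label{prop: local}
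For all $\bdm \in \N^3$,
\[
 \|\Mloc(\Delta_{\bdm}f)\|_p \lesssim 2^{-\varepsilon|\bdm|_\infty}\|\Delta_{\bdm}f\|_p.
\]
\end{proposition}

\begin{proof}
Put $g := \Delta_{\bdm}f$, which is real-valued. Choose $j$ with $m_j = |\bdm|_\infty$ and let $\Lambda := 2^{m_j/3}$. Since $\phi_\lambda/(2\pi)$ is an approximate identity, rescaling and polar coordinates give
\[
 \lim_{\lambda \to \infty}\int_{\R^3}\phi_\lambda(F_{x,\bdr}(y))g(y) \ud y = 4\pi^2\,\frac{r_1r_2}{r_3}\, g \ast \sigma_{\bdr}(x).
\]
Telescoping with $\phi_\lambda - \phi_{\lambda/2} = 2\operatorname{Re}\psi_\lambda$, we obtain
\[
 \Mloc g(x) \lesssim \sup_{\bdr \in [1,2]^3}\Big|\int_{\R^3}\phi_\Lambda(F_{x,\bdr}(y))g(y) \ud y\Big| + \sum_{\ell = 1}^\infty M_{2^\ell\Lambda}g(x).
\]
By Theorem~\ref{thm: localised}, the sum has $L^p$ norm $O(\Lambda^{-\varepsilon}\|g\|_p)$. On the support of $\widehat g$ we have $\Lambda^3/2 \leq |\xi_j| \leq 2\Lambda^3$, so $g = \partial_j h$ for a Schwartz function $h$ with $\|h\|_p \lesssim \Lambda^{-3}\|g\|_p$. Moreover, \eqref{eq: decay} implies
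\[
 \big|\partial_{y_j}\big[\phi_\Lambda(F_{x,\bdr}(y))\big]\big| \lesssim \Lambda^2(1 + |x - y|)^{-4}.
\]
Integration by parts and Young's inequality now show that the first term has $L^p$ norm $O(\Lambda^{-1}\|g\|_p)$.
\end{proof}

\subsection{From local to global}
The use of multiparameter Littlewood--Paley theory at this stage is due to \cite{LLO}. Here H\"older's inequality is enough for the low frequencies, so we can dispense with the induction on dimension used in \cite{Chen}.

\begin{proof}[Proof of Theorem~\ref{thm: main} for $n = 3$]
For $\bdk \in \Z^3$ let $\fkR_{\bdk} := \prod_{j=1}^3[2^{-k_j}, 2^{1-k_j}]$. When $\bdr \in \fkR_{\bdk}$ we use the uniformly convergent expansion
\[
 f = \sum_{\bdm \in \N^3}\Delta_{\bdk + \bdm}f + L_{\bdk}f, \qquad L_{\bdk} := I - \prod_{j=1}^3(I - S^j_{k_j}).
\]

\noindent\textit{High frequencies.} The map $f \mapsto (\Delta_{\bdk}f)_{\bdk}$ is bounded from $L^2$ to $\ell^2(L^2)$ by Plancherel's theorem, and from $L^\infty$ to $\ell^\infty(L^\infty)$ by Young's inequality. By interpolation, $\sum_{\bdk}\|\Delta_{\bdk}f\|_p^p \lesssim \|f\|_p^p$. We bound the supremum in $\bdk$ by an $\ell^p$ sum and apply Proposition~\ref{prop: local}, rescaled in each coordinate, to get
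\[
 \Big\|\sup_{\bdk \in \Z^3}\sup_{\bdr \in \fkR_{\bdk}}|(\Delta_{\bdk + \bdm}f) \ast \sigma_{\bdr}|\Big\|_p \lesssim 2^{-\varepsilon|\bdm|_\infty}\Big(\sum_{\bdk \in \Z^3}\|\Delta_{\bdk + \bdm}f\|_p^p\Big)^{1/p} \lesssim 2^{-\varepsilon|\bdm|_\infty}\|f\|_p.
\]
This is summable over $\bdm \in \N^3$.\medskip

\noindent\textit{Low frequencies.} Expanding the product writes $L_{\bdk}f$ as a sum of seven terms of the form $S^j_{k_j}g$, where $|g| \lesssim f^* := H_1H_2H_3f$. By symmetry we consider only $j = 3$, and write $x = (x', x_3)$. The kernel of $S^3_{k_3}$ is $O(2^{k_3}(1 + 2^{k_3}|s|)^{-2})$, and this bound survives a translation by at most $2^{1-k_3}$. Hence
\[
 |S^3_{k_3}g(y', x_3 - r_3\omega_3)| \lesssim H_3f^*(y', x_3) \qquad \textrm{for $y' \in \R^2$, $\bdr \in \fkR_{\bdk}$ and $|\omega_3| \leq 1$.}
\]
Fix $2 < q < p$. The projection of $\sigma$ to the unit disc has density $(2\pi)^{-1}(1 - |\omega'|^2)^{-1/2}$, which belongs to $L^{q'}$ because $q' < 2$. By H\"older's inequality,
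\begin{align*}
 |(S^3_{k_3}g) \ast \sigma_{\bdr}(x)| &\lesssim \Big(\int_{|\omega'| < 1} H_3f^*(x_1 - r_1\omega_1, x_2 - r_2\omega_2, x_3)^q \ud\omega'\Big)^{1/q} \\
 &\lesssim \big(H_1H_2[(H_3f^*)^q](x)\big)^{1/q}.
\end{align*}
The last expression is independent of $\bdk$ and $\bdr$, and has $L^p$ norm $O(\|f\|_p)$ since $p > q$.
\end{proof}

\subsection{Higher dimensions}\label{subsec: higher}

\begin{proof}[Proof of Theorem~\ref{thm: main} for $n \geq 4$]
Write $x = (x', x_4, \dots, x_n)$ with $x' \in \R^3$, and let $\Mst'$ denote the three-dimensional operator acting in $x'$. Parametrise $S^{n-1}$, up to a null set, by
\[
 \omega = \big((1 - |u|^2)^{1/2}\vartheta, u\big), \qquad \vartheta \in S^2, \quad u = (u_4, \dots, u_n), \quad |u| < 1.
\]
In these coordinates $\sigma$ is a constant multiple of the product of surface measure on $S^2$ and $(1 - |u|^2)^{1/2}\ud u$. For fixed $u$, the integral in $\vartheta$ is an average over an axis-parallel ellipsoid in $\R^3$ centred at $x'$. Therefore
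\[
 |f \ast \sigma_{\bdr}(x)| \lesssim \int_{|u| < 1}\Mst' f(x', x_4 - r_4u_4, \dots, x_n - r_nu_n) \ud u \lesssim H_4 \cdots H_n\Mst' f(x).
\]
By the case $n = 3$ and Fubini's theorem, $\|\Mst' f\|_{L^p(\R^n)} \lesssim \|f\|_{L^p(\R^n)}$. The boundedness of $H_4, \dots, H_n$ completes the proof.
\end{proof}

\end{document}
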